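# An Exact Selection Rule For BPS Junctions In Rank One $\mathcal N=2$, $D=4$ Theories With Matter Of Arbitrary Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which string junctions are BPS, far out on the Coulomb branch, in any rank one $\mathcal N=2$ theory whose singularities come from massless hypermultiplets. These may carry arbitrary, non-primitive charges. The familiar self-intersection bound then acquires an arithmetic correction and one family of exceptions. We give a necessary and sufficient selection rule, and show that the self-intersection of a BPS junction fixes its largest spin. The refined indices follow from those of a theory with unit charges by a specialization of fugacities. In particular, the spectra of the superconformal theories with flavor algebras $C_5$, $C_3\times A_1$ and $C_2\times U(1)$ follow from those of the $E_8$, $E_7$ and $E_6$ theories. The rules previously conjectured to be sufficient already fail for $E_6$.

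## 1. Introduction

A D3-brane near a cluster of 7-branes carries a rank one $\mathcal N=2$ theory whose charged BPS particles are string junctions. We ask which junctions are BPS when the 3-brane is far from the cluster. For a conformal theory this covers the whole Coulomb branch.

Building on [2, 3], DeWolfe, Hauer, Iqbal and Zwiebach [1] showed that a BPS junction of asymptotic charge $(p,q)$ obeys

$$(J,J)\ \ge\ \gcd(p,q)-2, \tag{1.1}$$

and suggested that this might be sufficient. Distler, Martone and Neitzke [4] added the condition $(J,J')\ge0$ for distinct BPS junctions with parallel charges. They conjectured that the two conditions give the spectra of the $E_n$ theories, in agreement with the spectral network computations of [5].

These rules assume that the massless particle at each singularity has unit charge. Several rank one conformal theories instead have a singularity that cannot be split, at which a hypermultiplet of charge two is massless [6]. That particle itself violates (1.1).

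Here we allow hypermultiplets of arbitrary charges $k_i$. Let $Q_i$ be the number of prongs of $J$ on the $i$-th singularity, and let $r_i$ be the remainder of $Q_i$ modulo $k_i$. We prove

$$(J,J)\ \ge\ \gcd(p,q)-2+\sum_i r_i(k_i-r_i), \tag{1.2}$$

with one explicit family of hypermultiplets as the only exceptions.

We also find the exact rule. Call a BPS junction $H$ *rigid* if $(H,H)=-1$. A junction of positive self-intersection is BPS if and only if $(J,H)\ge0$ for every rigid $H$, whatever the direction of its charge. Its largest spin is then $\frac12((J,J)+1)$.

For acyclic BPS quivers, existence and largest spin are governed by the theory of Kac and Schofield [7]. Scattering diagrams with two initial directions were studied in [8]. The quivers of the $E_n$ theories and their relatives have oriented cycles, and we make no assumption of acyclicity.

Our physical input is that the refined index is computed by the wall-crossing formula, starting from the massless hypermultiplets [9]. Section 2 makes this precise and proves necessity. Section 3 constructs BPS junctions, Section 4 treats unit charges, and Section 5 completes the proof for arbitrary charges. Section 6 gives applications.

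## 2. Selection rule based on mutual intersection

### Junctions and indices

Let $v_1,\dots,v_N\in\mathbb Z^2$ be the nonzero charges of the nodes of a BPS quiver, with $v_i$ equal to $k_i$ times a primitive vector. The corresponding singularity has type $I_{k_i^2}$.

A junction is a vector $J=\sum Q_ie_i$ with integers $Q_i\ge0$ and nonzero charge $v(J)=\sum Q_iv_i=(p,q)$. We write $\langle v,v'\rangle=pq'-qp'$, and $\langle a,b\rangle=\langle v(a),v(b)\rangle$ for junctions.

Let $\Delta_J$ be the convex polygon whose counterclockwise sides are the vectors $Q_iv_i$ and $-v(J)$. The mixed area of two polygons is

$$M(\Delta,\Delta')=\sum_{\text{sides }e'\text{ of }\Delta'}\ \max_{P\in\Delta}\langle P,e'\rangle . \tag{2.1}$$

It is symmetric, and $M(\Delta,\Delta)$ is twice the area. The intersection number is

$$(J,J')=M(\Delta_J,\Delta_{J'})-\sum_iQ_iQ_i' . \tag{2.2}$$

Numbering the nodes counterclockwise from $-v(J)$ gives $(J,J)=-\sum Q_i^2+\sum_{i<j}Q_iQ_j\langle v_i,v_j\rangle$, the usual self-intersection [3].

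At a fixed phase of the central charge, strings are straight lines in affine coordinates. Sliding each singularity to infinity along its invariant direction leaves a plane with $N$ lines, directed along the $v_i$. Introduce variables with $x^ax^b=(-y)^{\langle a,b\rangle}x^{a+b}$, and set

$$\mathbb E(c,s)=\exp\sum_{\ell\ge1}\frac{(-1)^s\,y^{\ell s}\,x^{\ell c}}{\ell\,(y^{-\ell}-y^{\ell})}. \tag{2.3}$$

The $i$-th line carries $\mathbb E(e_i,0)$. Wall-crossing adds outgoing rays until the ordered product around every loop is trivial. The total factor that reaches infinity in each direction is unique, and is independent of the positions of the lines [9, 10]. We work to an arbitrary finite order in $x$.

We will see that every line and ray, called a *wall*, can be taken to carry one factor $\mathbb E(c,s)$ and to point along $v(c)$. The refined index is

$$\Omega(J,y)=\sum_{\text{walls of class }J}(-y)^s .$$

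Thus a hypermultiplet contributes $1$, and a vector multiplet contributes $-y-y^{-1}$. We call $J$ BPS if $\Omega(J,y)\neq0$. Its largest spin is half the degree of $\Omega$. The only other states at this phase are the $N$ strings $-e_i$, on the incoming halves of the lines.

**Theorem.**

(a) *A BPS junction has $(J,J)\ge-1$, and its largest spin is $\frac12((J,J)+1)$.*

(b) *A BPS junction obeys (1.2), unless it is rigid with $\gcd(p,q)=k_i>1$ for some $i$.*

(c) *A junction with $(J,J)>0$ is BPS if and only if $(J,H)\ge0$ for all rigid $H$. A junction with $(J,J)=0$ is BPS if and only if it passes this test and is indivisible.*

The rigid junctions are classified in Section 5, where we also show that the test is finite.

### Scattering at a point

Place the lines at $\langle u,v_i\rangle=1$. A wall of class $c$ then lies on $\langle u,v(c)\rangle=\sum c_i>0$. Hence the directions of all walls through a point $u$ lie in an open half-plane. Consistency at $u$ says that the incoming factors, in order of increasing angle, have the same product as the outgoing factors in order of decreasing angle.

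Following the method of [13], we describe this reordering by a quiver. Each incoming factor $\mathbb E(c_w,s_w)$ gives a vertex with $g_w\ge0$ loops, where $g_w\equiv s_w \pmod 2$. There are $\langle c_w,c_{w'}\rangle$ arrows from each vertex to each later one. Let $\chi$ be the Euler form.

After the substitution $x_w\mapsto y^{s_w-g_w}x^{c_w}$, the incoming product is the motivic series of this quiver. The outgoing product is its Harder–Narasimhan factorization [11]. Its exponents are the intersection Betti numbers of the moduli spaces that contain stable representations, and these vanish in odd degree [12].

The outgoing factors are therefore $\mathbb E(\sum m_wc_w,s)$, where $m$ runs over the dimension vectors of stable representations, and

$$s\ \le\ 1-\chi(m,m)+\sum_w m_w(s_w-g_w). \tag{2.4}$$

The two sides have the same parity, and equality is attained. If $\chi(m,m)=1$, the moduli space is a point and there is exactly one factor. Induction on the order in $x$ now constructs all the walls.

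### Necessity

**Lemma 1.** *Distinct walls of classes $a,b$ have $(a,b)\ge0$. A wall carrying $\mathbb E(c,s)$ has $(c,c)\ge-1$ and $s\le(c,c)+1$.*

*Proof.* Take $g_w\in\{0,1\}$ and put $\epsilon_w=1-g_w$. Unfold each wall into a tree. At its starting point attach $m_w$ strands along each incoming wall $w$, and repeat for each strand.

At a point $u$, a tree consists of *germs*: its vertices at $u$, and its strands passing through $u$. A germ $V$ has a stable dimension vector $m$, which is a unit vector for a passing strand. It also has an outgoing wall $w_V$, and a polygon $\Delta_V$ whose sides are the $m_wv(c_w)$ and minus their sum. For two germs at $u$, set

$$I(V,V')=M(\Delta_V,\Delta_{V'})-\sum_w\epsilon_wm_wm'_w+\epsilon_{w_V}\delta_{w_V,w_{V'}} .$$

We claim $I\ge0$. By (2.1), the first two terms together are at least $-\chi(m,m')$, and by symmetry at least $-\chi(m',m)$. If $m\ne m'$, homomorphisms between the two stable representations vanish in at least one direction, so one of these bounds is nonnegative. If $m=m'$, the only negative case is $\chi(m,m)=1$. The outgoing wall is then unique and has even $s$, so the last term compensates.

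Now take the trees of two walls $w_a,w_b$, and sum $I$ over all points and all pairs of germs, one from each tree. A balanced planar graph is dual to a subdivision of its polygon, so the local mixed areas add up to $M(\Delta_a,\Delta_b)$. The other two terms count pairs of strands arriving and leaving along a common wall of even $s$. They telescope, leaving only the contributions at infinity:

$$\sum I(V,V')=(a,b)+\epsilon_{w_a}\delta_{w_a,w_b}. \tag{2.5}$$

This gives $(a,b)\ge0$ for distinct walls, and $(c,c)\ge-1$.

For the last claim take the same tree twice. By (2.4),

$$I(V,V)=\epsilon_{w_V}-\chi(m,m)\ \ge\ (s_{w_V}-g_{w_V})-\sum_wm_w(s_w-g_w).$$

Summed over the vertices, the right side telescopes to the value of $s-g$ on the final wall. Hence $(c,c)+1-g\ge s-g$. ∎

## 3. Constructing BPS junctions

The *height* of a point $X$ over an edge $m\,v(c)$ starting at $R$ is $\langle v(c),X-R\rangle$. It is positive to the left of the edge.

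**Lemma 2.** *Suppose $(J,J)>0$, and $\Delta_J$ has an interior point $O$ whose height over each side $Q_iv_i$ is at least $Q_i$. Then some wall of class $J$ has $s=(J,J)+1$.*

The hypothesis says that the triangles cut out in Symington's construction [14] fit into the triangles spanned by $O$ and the sides. The moves below adapt the sorting algorithm of Derksen and Weyman [15]. To handle oriented cycles, we let the junction wind around the origin.

### Sweeping the plane

Call the factors (2.3) *letters*. A *word* is a product of letters whose directions lie in an open half-plane. Each word equals a unique *sorted* word, in which the angles do not increase.

Sorting can be done by reordering adjacent pairs. Each step removes one inversion and creates only inversions of higher order in $x$, so the process terminates. Deleting a letter can only delete letters from the sorted word. To see this, give that letter its own variable and then set the variable to zero.

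Extend the node labels periodically, so that the angles $\alpha_j$ of $v_j$ are nondecreasing and $\alpha_{j+N}=\alpha_j+2\pi$. Take the ordered product along a ray from the origin, and rotate the ray. Line $j$ enters from infinity at polar angle $\alpha_j-\pi$. Walls of direction $\alpha$ leave at polar angle $\alpha$. Otherwise the product is constant.

Let $W_j$ be the sorted product just after line $j$ enters. It is obtained from $W_{j-1}$ by removing the letters of angle at most $\alpha_j-\pi$, appending $\mathbb E(e_j,0)$, and sorting. Every letter of $W_j$ eventually leaves, and so contributes to $\Omega$.

### Three moves

A *path* is a sequence of letters $(c_j,s_j)$, with $s_j\ge0$ and positive multiplicities $m_j$, drawn as consecutive edges $m_jv(c_j)$. A letter is *real* if $s=0$ and *imaginary* otherwise. The *weight* of the path is

$$\sum_jm_j^2(s_j-1)+\sum_{j<l}m_jm_l\langle c_j,c_l\rangle .$$

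Consider consecutive edges $ma,\ m'b$ with $\kappa=\langle a,b\rangle>0$, and their two-vertex quiver with $g=s$. We replace them by letters from their sorted product, as follows.

- **Merge.** This applies if both letters are imaginary. It also applies if exactly one is real, say $b$, and $m'\le\kappa m$, or if both are real and $\kappa mm'\ge m^2+m'^2$. The result is one imaginary letter $c=ma+m'b$. In the two cases of equality we use instead $a+\kappa b$, respectively $a+b$, with multiplicity $m$.
- **Pass.** If exactly one letter is real, say $b$, and $m'>\kappa m$, the result is $(m'-\kappa m)\,b$ and $m\,(a+\kappa b)$.
- **Split.** Otherwise both are real, and $ma+m'b$ is a nonnegative integer combination of two consecutive real roots of the Kronecker quiver. We use these two roots.

Each resulting class is a Schur root. Indeed, reflections at loop-free vertices take it to a simple root, to the indivisible Kronecker null root, or to a vector with $\chi<0$ in the fundamental region. It is therefore stable [7]. By (2.4), the sorted product contains a letter of that class with $s=1-\chi(c,c)$, and we select it.

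When two letters $c',c''$ result, in order of decreasing angle, they satisfy $\chi(c'',c')=0$. It follows that the moves preserve the weight. Starting from real letters, every letter with $s\ge2$ has multiplicity one.

Let $h$ denote the height of $O$ over an edge. Call a path *good* if $h\ge m$ on real edges and $h>0$ on imaginary ones. Let $R$ be the start of the edge $ma$, and consider the linear function

$$\eta(c)=\langle v(c),O-R\rangle-\chi(ma+m'b,\,c).$$

On each letter before or after the move, $\eta$ equals $h+m(s-1)$, evaluated for that edge. For a good path $\eta(a),\eta(b)\ge0$, so all resulting real edges are good. In a pass, $h(a+\kappa b)=h(a)+\kappa\eta(b)\ge h(a)$.

Thus a move keeps the path good, unless it merges two edges that together subtend an angle of at least $\pi$ at $O$. A move that keeps the path good preserves the angle subtended. It also lowers twice the area swept from $O$ by at least one. Only finitely many such moves can therefore occur in succession.

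### The induction

A *circuit* is a good path from $P$ to $P'$, made of real letters $e_j$ whose labels increase within a range of $N$ consecutive integers, such that:

1. consecutive angles differ by less than $\pi$;
2. the chord from $P'$ to $P$ subtends an angle in $(0,\pi]$ at $O$, and the path and chord together subtend $2\pi$;
3. the last edge $me_j$ has $\kappa=\langle P'-P,v_j\rangle>0$.

The sides of $\Delta_J$ form a circuit of weight $(J,J)$, if any nodes antiparallel to $v(J)$ are listed first.

We claim that for every circuit, $W_j$ contains an imaginary letter which, with a suitable multiplicity, has the total class and weight of the circuit. Positive weight forces multiplicity one, so the claim proves Lemma 2. We use induction on the sum of the multiplicities. Let $T$ be the start of the last edge.

*Case 1: $m\le\kappa$, and the last edge and chord together subtend at most $\pi$.* Delete the last edge.

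*Case 2: $m>\kappa$.* Delete the last edge and put $(m-\kappa)e_{j-N}$ at the front. This is a pass through the chord. The new edge is good, and the new chord has $h\ge0$.

To check condition 1 in this case, note that $O$ has height at least $m$ over the old last edge, while $P$ has height $\kappa<m$. So $P$ is not the highest vertex. The old first edge must then have angle less than $\alpha_j-\pi$, as required.

In both cases the total class drops by $\mu e_j$, where $\mu=\min(m,\kappa)$, and condition 2 persists. For condition 3, consider the preceding edge, the vector $v_j$ and the new chord at $T$. They occur in this angular order. The point $O$ is strictly to the left of the first two and weakly to the left of the third, so condition 3 holds.

The induction hypothesis gives an imaginary letter for the new circuit. Its angle lies below $\alpha_j$ by less than $2\pi$, and its pairing with $e_j$ is positive. The difference is therefore less than $\pi$, so the letter is still present when line $j$ enters. Since $\mu\le\kappa$, it merges with $\mu e_j$. The merge adds $\mu(\kappa-\mu)$ to the weight, which in both cases is the difference between the weights of the two circuits.

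*Case 3: the remaining case.* Here the edges before $T$ subtend less than $\pi$. Let $\psi$ be the polar angle about $O$, normalized so that $\psi<\alpha<\psi+\pi$ along each good edge of angle $\alpha$.

Append the edges before $T$ one at a time, each time making moves until the path is sorted. The path stays good. No letter leaves before the next line enters, because the last edge and the next one satisfy $\psi<\alpha<\psi+\pi$ at their common vertex.

Now append the last edge. All angles then lie in

$$(\alpha_j-\pi,\ \alpha_j]\ \subset\ (\psi(P')-\pi,\ \psi(P)+2\pi). \tag{3.1}$$

A sorted good path subtends less than $\pi$, whereas ours subtends at least $\pi$. Further moves must therefore produce an imaginary edge $AB$ with $\psi(B)-\psi(A)\ge\pi$, while all other edges are still good.

By (3.1), an edge following $AB$ has angle in $(\psi(A)+\pi,\psi(A)+2\pi)$. So $A$ is higher than $O$ over it. An edge preceding $AB$ has angle in $(\psi(B)-\pi,\psi(B))$, so $B$ is higher than $O$ over it. In either case the condition for a merge holds. The merged edge again has $\psi(B)-\psi(A)\ge\pi$, and we continue until one edge remains. ∎

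## 4. The spectrum for unit charges

Suppose all $k_i=1$. Take a smooth projective toric surface whose fan contains the rays of $-v_i$ and $v(J)$. For each $i$, blow up a very general point on the divisor of $-v_i$. This gives a surface $Y$ with curves $E_i$ and an anticanonical cycle $D=\sum D_w$, presented by a *toric model* [10].

The polygon $\Delta_J$ defines a nef class on the toric surface. Pull it back and put

$$\beta_J=[\Delta_J]-\sum Q_iE_i .$$

Then $\beta_J\cdot\beta_{J'}=(J,J')$. The class $\beta_J$ has degree $\gcd(p,q)$ on the component $D_v$ corresponding to $v(J)$, and degree zero on the other components.

A curve disjoint from $D$ would impose a multiplicative relation on the blown-up points, so there is none. By adjunction, every negative curve not contained in $D$ is a $(-1)$-curve. We call these curves *exceptional*. Each is either some $E_i$ or has class $\beta_H$ with primitive $v(H)$. A *conic* class is the fiber class of a ruling.

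We use three published results.

- **(I)** A rational surface with an anticanonical cycle has a toric model after blowing up nodes of the cycle [16, Prop. 1.3].
- **(II)** The logarithms of the outgoing factors are generating series of log Gromov–Witten invariants of $(Y,D)$ in the classes $\beta_J$. These invariants are unchanged by blowing up nodes [17]. Hence $\Omega$ may be computed in any toric model.
- **(III)** If $D$ has at least three components and no $(-2)$-curve is disjoint from it, every effective divisor is linearly equivalent to $\sum a_wD_w+\sum b_jE'_j$. Here $a_w,b_j\ge0$, and the $E'_j$ are disjoint exceptional curves [18].

**Lemma 3.** *For unit charges, $J$ is BPS exactly when $\beta_J$ is exceptional, conic, or nef with positive square. In these cases $\Omega$ equals $1$, equals $-y-y^{-1}$, or has degree $(J,J)+1$, respectively.*

*Proof.* For an exceptional curve, contract it and apply (I), so that it becomes some $E_i$. It is then one of two components of a fiber of the toric ruling with sections $\pm v_i$. Contracting the other component instead gives a model in which the curve has class $\beta_{e_i}$. Thus $\Omega=1$.

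For a conic class $F=\beta_J$, the boundary components other than $D_v$ lie in one fiber. Contract the exceptional curves in that fiber, and one of the two components of every other reducible fiber. The complement of the boundary now fibers over $\mathbb C$ with fibers $\mathbb C^*$, except for two fibers $\mathbb C$ at the branch points of $D_v$. Its Euler number is two, so its toric model has two nodes.

In that model $F^2=0$ reads $\kappa Q_1Q_2=Q_1^2+Q_2^2$. This forces $\kappa=2$ and $Q_1=Q_2=1$. The Kronecker quiver gives $\Omega=-y-y^{-1}$ for $F$, and zero for its multiples.

If $\beta_J$ is nef with positive square, then $t\beta_J-D$ is effective for large $t$. By (III),

$$\beta_J=\sum a_wD_w+\sum b_jE'_j,\qquad a_w>0,\quad b_j\ge0,$$

with rational coefficients. By (I), choose a toric model that contracts all the $E'_j$. The coefficients $a_w$ are the heights of an interior point $O$ over the sides of the new polygon. If $E'_j$ meets $D_w$, the new invariant charge is $\beta_J\cdot E'_j=a_w-b_j\le a_w$. The same holds for the other nodes, with $b_j=0$. Lemmas 1 and 2 give the stated degree.

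Conversely, let $J$ be BPS and not exceptional. By Lemma 1, $\beta_J$ is nonnegative on all exceptional curves, so it is nef by (III). If its square is zero, it is a multiple of a conic class, and we have excluded the proper multiples. ∎

## 5. Larger charges and resolution

### The index formula

Replace node $i$ by a block of $k_i^2$ nodes of charge $v_i/k_i$. Call this the *resolved* theory, and let $G$ be the group of permutations within blocks. For a resolved junction $K=(K_{i\nu})$, put

$$\bar K_i=\frac1{k_i}\sum_\nu K_{i\nu}.$$

Let $K^\perp$ be $K$ minus its average over $G$. The polygons of $K$ and $\bar K$ agree, so

$$(K,K)=(\bar K,\bar K)-|K^\perp|^2 . \tag{5.1}$$

Label a block by $\nu=(\zeta,b)$, with $\zeta^k=1$ and $0\le b<k$, and assign the fugacities

$$\xi_\nu=\zeta\,y^{\rho_\nu},\qquad \rho_\nu=\frac{k-1-2b}{k}.$$

Their product is a root of unity. The power sum $\sum_\nu\xi_\nu^\ell$ vanishes unless $k$ divides $\ell$, and

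$$\sum_\nu\xi_\nu^{km}=k\,\frac{y^{km}-y^{-km}}{y^m-y^{-m}} . \tag{5.2}$$

Hence the algebra homomorphism $x^K\mapsto\xi^Kx^{\bar K}$ sends the product of the initial factors of block $i$ to $\mathbb E(e_i,0)$. By uniqueness, it also sends outgoing factors to outgoing factors. Taking logarithms gives

$$\sum_{\ell\mid J}\frac{\Omega(J/\ell,y^\ell)}{\ell\,(y^{-\ell}-y^\ell)}\ =\ \sum_{\ell\ge1}\ \sum_{K:\ \ell\bar K=J}\xi^{\ell K}\,\frac{\Omega^{\rm res}(K,y^\ell)}{\ell\,(y^{-\ell}-y^\ell)} . \tag{5.3}$$

The roots of unity cause cancellations, so (5.3) alone does not decide which junctions survive. We first identify its leading term.

Define the *lift* $\tilde J$ of $J$ to have entries $\lfloor Q_i/k_i\rfloor+1$ for $b<r_i$, and $\lfloor Q_i/k_i\rfloor$ otherwise. By (5.1),

$$(\tilde J,\tilde J)=(J,J)-\sum_ir_i(k_i-r_i). \tag{5.4}$$

We claim that

$$\rho\cdot K\le|K^\perp|^2,\quad\text{with equality exactly when }K\text{ is a lift.} \tag{5.5}$$

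It suffices to treat one block. If two entries differ by at least two, moving one unit from the larger to the smaller lowers $|K^\perp|^2-\rho\cdot K$, because $|\rho_\nu-\rho_{\nu'}|<2$. So suppose that $j$ entries exceed the others by one. Then $|K^\perp|^2=j(1-j/k^2)$. The sum of the $j$ largest $\rho_\nu$ is the piecewise linear interpolation of this strictly concave function at the multiples of $k$. This proves (5.5).

On the surface $Y$ of the resolved theory, define the rational class

$$\beta_J=[\Delta_J]-\sum_{i,\nu}\frac{Q_i}{k_i}E_{i\nu}.$$

It is the $G$-average of $\beta_{\tilde J}$. It satisfies $\beta_J^2=(J,J)$ and $\beta_J\cdot\beta_K=(J,\bar K)$.

### Rigid junctions

A nonconstant block contributes at least $1-1/k^2$ to $|K^\perp|^2$. Equality holds when a single entry differs from the rest by one. Every other nonconstant pattern contributes at least $1$, with equality only for $k=2$ and the pattern $(t+1,t+1,t,t)$.

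Suppose $K$ is BPS and $(\bar K,\bar K)<0$. By (5.1), $K$ is exceptional and $|K^\perp|^2<1$. Any other BPS junction $K'$ with $\bar K'$ proportional to $\bar K$ has negative intersection with some $G$-image of $K$. By Lemma 1 it equals that image. So a single orbit contributes to (5.3) along this ray, and there are two possibilities:

- $K$ is constant on every block. Put $H=\bar K$, which has $\gcd(p,q)=1$.
- $K$ is constant on every block, except that one entry of block $i$ differs by one. Put $H=k_i\bar K$, which has $\gcd(p,q)=k_i$.

In both cases $H$ is integral and $(H,H)=-1$. Equations (5.2) and (5.3) show that $\Omega(H,y)$ is a root of unity. Since $\Omega$ is a sum of powers of $-y$, it equals $1$.

Conversely, a rigid junction is indivisible, so the left side of (5.3) is nonzero for it, and it must arise from such a $K$. **The rigid junctions are therefore exactly these two families, with $K$ an exceptional curve.** The first family saturates (1.2). The second consists of the exceptions in part (b).

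This classification has a consequence that we use twice: *if $(J,J)\ge0$ and $(J,H)\ge0$ for all rigid $H$, then $\beta_J$ is nef.* By (III), we need only test $\beta_J$ against exceptional curves $\beta_K$. If $(\bar K,\bar K)<0$, then $\bar K$ is proportional to a rigid junction. Otherwise the Hodge index theorem gives $(J,\bar K)\ge0$.

### Positive self-intersection

Let $(J,J)>0$, and expand (5.3) at large $y$. By Lemma 1, (5.1) and (5.5), the term labelled $(\ell,K)$ has degree at most

$$\ell\big((K,K)+\rho\cdot K\big)\le(J,J)/\ell .$$

The $\ell$-th term on the left also has degree at most $(J,J)/\ell$. On the right, only $\ell=1$ and $K=\tilde J$ can reach degree $(J,J)$. By Lemma 3, if $\tilde J$ is BPS then $\Omega(J,y)$ has degree exactly $(J,J)+1$. It remains to show that rounding a nef class gives a BPS junction.

**Lemma 4.** *If $\beta_J$ is nef with positive square, then $\tilde J$ is BPS and (1.2) holds.*

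*Proof.* Specialize $Y$ to a surface $Y_0$ on which the $k_i^2$ points of each block are infinitely near along the boundary, at a very general position. The only $(-2)$-curves off the boundary are the chains $C_{i\nu}=E_{i\nu}-E_{i,\nu+1}$, where now $1\le\nu<k_i^2$.

The class $\beta_J$ is still nef on $Y_0$. It is orthogonal to these chains and nonnegative on the boundary components. The $(-1)$-curves of $Y_0$ deform to $Y$, and curves of nonnegative square are covered by the Hodge index theorem.

Writing $\{\cdot\}$ for the fractional part, consider

$$L=\beta_J+\sum_{i,\nu}\{\nu Q_i/k_i\}\,C_{i\nu}.$$

This is an integral class, with multiplicities $\lfloor\nu Q_i/k_i\rfloor-\lfloor(\nu-1)Q_i/k_i\rfloor$. It is therefore a $G$-image of $\beta_{\tilde J}$.

It is also the round-up of a nef and big $\mathbb Q$-divisor whose fractional part has normal crossings. The canonical class is $-D$, so Kawamata–Viehweg vanishing [19] gives

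$$H^1(L-D)=H^2(L-D)=0 .$$

By semicontinuity the same holds on $Y$. Riemann–Roch now gives

$$0\le h^0(L-D)=1+\tfrac12\big(L^2-\gcd(p,q)\big),$$

which is (1.2), by (5.4). It also gives $h^0(L)\ge1+\frac12(L^2+\gcd(p,q))>0$, so $L$ is effective.

Suppose $L\cdot E<0$ for an exceptional curve $E$. Then $L-D$ has degree at most $-2$ on $E$, so its restriction to $E$ has nonzero $H^1$. Since $H^1(L-D)=0$, this group injects into

$$H^2(L-D-E)=H^0(E-L)^* .$$

Both $L$ and $E-L$ are then effective, which forces $L=E$.

Otherwise $L$ is nef. If its square is zero, the bound just proved gives $\gcd(p,q)\le2$, so it is a conic class. In every case Lemma 3 applies. ∎

Together with Lemma 1, this proves the theorem for $(J,J)>0$.

### Zero self-intersection

Let $(J,J)=0$, and suppose $J$ passes the test in (c). Then $\beta_J$ is a positive multiple of $F/2$, where $F$ is a $G$-invariant conic class. By (5.1), the only contributions to (5.3) along this ray come from $F$, and from exceptional $K$ with average $F/2$ and $|K^\perp|^2=1$.

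*Suppose such a $K$ exists.* It has the pattern $(t+1,t+1,t,t)$ in the unique block where $F$ has odd entries. So there are six such $K$, and $F/2$ is a junction. It is indivisible because its charge is primitive.

The six fugacities are a common root of unity $\zeta_0$ times $-y,-y^{-1},1,1,-1,-1$, and $\xi^F=\zeta_0^2$. Thus $\Omega(F/2,y)=-\zeta_0(y+y^{-1})$, and positivity gives $\zeta_0=1$.

At the class $\ell F/2$, multiply (5.3) by $\ell(y^{-\ell}-y^\ell)$. The six curves contribute

$$(-1)^\ell(y^\ell+y^{-\ell}+2)+2 .$$

For even $\ell$, the conic adds $-2(y^{\ell/2}+y^{-\ell/2})^2$. The total is always $-y^\ell-y^{-\ell}$. Hence the ray contains a single vector multiplet, at $F/2$.

*Suppose no such $K$ exists.* Positivity gives $\xi^F=1$, and the ray contains a single vector multiplet, at $F$. We must check that $F/2$ is not a junction.

No element of $G$ exchanges the two components of a fiber, since their average would then be $F/2$. The contraction in the proof of Lemma 3 can therefore be chosen $G$-invariantly. The contracted surface has two nodes with independent charges, so its boundary components span its rational Picard group.

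The pullback $\Sigma$ of a section of its ruling is consequently $G$-invariant and integral, with $\Sigma\cdot F=1$. If $F/2$ were a junction, its lift would have intersection $1/2$ with $\Sigma$, which is impossible.

In both cases the BPS junction is the indivisible one, and it saturates (1.2). This completes the proof of the theorem. ∎

The test in (c) is finite. If $J$ obeys (1.2), then $\beta_{\tilde J}$ is effective by Riemann–Roch. If an exceptional $K$ has $(J,\bar K)<0$, some $G$-image of $K$ is a component of this divisor. So $\Delta_K$ fits inside a translate of $\Delta_J$, which leaves finitely many $K$.

The bound (1.2) is attained for every $0<r<k$. For charges $(k,0)$ and $(0,1)$, the junction $(r,1)$ has the Grassmannian $Gr(r,k)$ as its moduli space, and $(J,J)=r(k-r)-1$.

## 6. Flavor representations

When there is a flavor symmetry, $(J,J)=f(p,q)-\lambda^2$, where $\lambda$ is the weight and $f$ is a quadratic form [3]. By part (a), the states of largest spin at a dominant weight $\lambda$ cannot lie in a representation with a longer highest weight. So the representation of highest weight $\lambda$ occurs exactly when the junction of weight $\lambda$ is BPS.

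For the $D_n$ and $E_n$ theories we use the branes $A^nBC$ and $A^{n-1}BC^2$, with

$$v_A=(-1,0),\qquad v_B=(1,-1),\qquad v_C=(1,1).$$

We write junctions as $(Q_A;Q_B;Q_C)$. For $(p,q)$ in the sector between $(-1,-1)$ and $(1,0)$, our self-intersection is that of [3, 4] with the signs of the $Q_A$ reversed.

For $D_5$, the junction $(1,1,1,1,1;4;0)$ is rigid. It is the stable quiver representation given by five general lines in $\mathbb C^4$. Up to conjugation its weight is the highest weight of the $\mathbf{126}$, whose presence was left open in [1].

### Failure of the earlier rules

In the $E_6$ theory take

$$S=(1,1,1,1,1;3;1,1),\qquad H=(1,0,0,0,0;1;1,0).$$

The first is a flavor singlet of charge $(0,-1)$. The second has charge $(1,0)$ and lies in the $\mathbf{27}$. It is rigid, since it results from binding $A$ to $B$ and then to $C$, with unit pairing each time.

The junction $J=aS+bH$ has charge $(b,-a)$. Its polygon has vertices $(0,0)$, $(-5a-b,0)$, $(-2a,-3a-b)$ and $(b,-a)$. Equation (2.2) gives

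$$(J,J)=a^2+ab-b^2,\qquad (J,H)=a-b .$$

Take coprime $0<a<b$ with $(J,J)>0$, such as $(a,b)=(2,3)$. Then $J$ is not BPS, although it obeys (1.1).

It also passes the test of [4] against every BPS junction $J'$ of parallel charge. If $(J',J')\ge0$, this follows from the Hodge index theorem. If $J'$ is rigid, it has the same $(p,q)$, and

$$(J,J')=f-\lambda\cdot\lambda'\ge f-\sqrt{f(f+1)}>-1 .$$

So the conjectures of [1] and [4] fail for infinitely many charges. The case $(a,b)=(1,2)$ shows in addition that the $\mathbf{351'}$ is absent at charge $(2,-1)$, although it saturates (1.1).

### Theories with a charge two hypermultiplet

Replacing four $A$-branes of $E_6$, $E_7$ or $E_8$ by one node of charge $2v_A$ gives the conformal theories with flavor algebras $C_2\times U(1)$, $C_3\times A_1$ and $C_5$ [6]. Equation (5.3) gives all their refined indices by evaluating the $E_n$ series at

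$$\mathrm{diag}\big(y^{1/2},-y^{1/2},y^{-1/2},-y^{-1/2}\big)\in SU(4).$$

For a single node with $k=2$, (1.2) is equivalent to (1.1) by parity. In these theories, therefore, (1.1) holds for every BPS junction except the rigid ones with $\gcd(p,q)=2$.

At charge $(1,0)$, the rigid junctions of the resolved theories form Weyl orbits of sizes 27, 56 and 240. The $SU(4)$ characters specialize as $\mathbf 1\to1$, $\mathbf 4\to0$ and $\mathbf 6\to-y-y^{-1}$. Decomposing the orbits gives the following multiplets.

| Flavor algebra | Resolved theory | Spin 0 | Spin 1/2 |
|---|---|---|---|
| $C_2\times U(1)$ | $E_6$ | $\mathbf 4+\mathbf 1$ | $\mathbf 1$ |
| $C_3\times A_1$ | $E_7$ | $(\mathbf 6,\mathbf 2)$ | $(\mathbf 1,\mathbf 2)$ |
| $C_5$ | $E_8$ | $\mathbf{44}$ | $\mathbf{10}$ |

For $C_5$ there are also flavor singlets. The zero weight junction has $(J,J)=1$. It is nef, being half the sum of two exceptional curves that meet three times. Its largest spin is therefore one.

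## 7. Conclusions and open questions

We have found a necessary and sufficient selection rule for rank one theories with hypermultiplet singularities of any charge. The self-intersection fixes the largest spin, while intersections with rigid junctions in all directions decide existence. The correction to the self-intersection bound measures the cost of distributing the prongs on a charge $k$ singularity among $k^2$ ordinary 7-branes.

Three problems remain outside our treatment. The first is the class of rank one theories with frozen singularities of type $I_n^*$ or $IV^*$. The second is the spectrum at points among the 7-branes, where it depends on the position of the 3-brane. The third is the extension to several 3-branes. For the first problem, one may hope for a formula like (5.3) with fugacities in $D_n$ or $E_6$, but we have not derived one.
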